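\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\disc}{\mathbb D}
\newcommand{\h}{\mathbf h}
\newcommand{\D}{\mathbf D}
\newcommand{\m}{\mathbf m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Universality of hole and overcrowding probabilities]
{Universality of hole and overcrowding probabilities for products of non-Gaussian random matrices}
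\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a product of $n$ independent $N\times N$ matrices with independent complex entries. For Gaussian entries, Akemann and Strahov found how the hole and overcrowding probabilities of the eigenvalues decay. We prove that these exponentially small probabilities are universal up to a factor $1+o(1)$. For $n\ge2$ this holds for all subgaussian entries with bounded densities and Gaussian moments up to order three, in discs about the origin that typically contain up to $N^\theta$ eigenvalues, where $\theta>0$ is a small constant. For smooth densities we prove more: \emph{every} event determined by the eigenvalues in such a disc has its Gaussian probability up to a factor $1+o(1)$, unless that probability is below $\exp\{-N^{3\theta}/2\}$. The same is true in the bulk, where a single matrix is also covered. The proof rests on an exact change of variables attached to a Krylov subspace of the resolvent.
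\end{abstract}
\maketitle

\section{Introduction}
Products of random matrices model transport in disordered media and the stability of chaotic systems, see Crisanti, Paladin and Vulpiani \cite{CPV} and the survey by Akemann and Ipsen \cite{AI}. The probability of a hole in a complex spectrum entered physics through the work of Grobe, Haake and Sommers \cite{GHS} on dissipative quantum chaos. Such applications presuppose that this probability does not depend on the details of the model.

For Gaussian entries much is known. Hole probabilities and large charge fluctuations of the Ginibre ensemble were studied by Forrester \cite{F} and by Jancovici, Lebowitz and Manificat \cite{JLM}, and overcrowding by Krishnapur \cite{Kr}. Akemann and Strahov \cite{AS} treated products of $n$ Gaussian matrices; see also Akemann, Ipsen and Strahov \cite{AIS}. Later work covers holes of general shape (Adhikari and Reddy \cite{AR}, Charlier \cite{Ch2}) and expansions up to the constant term (Charlier \cite{Ch1}). All of it relies on an explicit joint density of the eigenvalues.

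No such formula is available for other entries. Tao and Vu \cite{TV15} proved universality of the local correlation functions when four moments match. The matching condition was removed at the edge by Cipolloni, Erd\H os and Schr\"oder \cite{CES}, and in the bulk by Maltsev and Osman \cite{MO}. Kopel, O'Rourke and Vu \cite{KOV} proved a four moment theorem for products, away from the origin. Cipolloni, Erd\H os and Kolupaiev \cite{CEK} recently showed that the eigenvalues of a matrix with i.i.d.\ entries are hyperuniform. These results describe typical behaviour, and the comparison theorems among them have additive errors of size $N^{-c}$ or larger. A hole that displaces $M$ eigenvalues has probability about $e^{-nM^2/4}$, which is below such errors once $M\gg\sqrt{\log N}$.

The aim of this article is to prove universality with a \emph{relative} error, for events whose probability is exponentially small in a power of $N$. Theorems \ref{T1} and \ref{T2} are general comparison results of this kind. They imply that both asymptotic laws of Akemann and Strahov hold for non-Gaussian entries (Theorems \ref{T3} and \ref{T4}). The entries need not be close to Gaussian, their fourth moments are arbitrary, and they need not be identically distributed. We know of no earlier result giving even the exponent of such a hole probability for entries of this generality.

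The idea is as follows. The eigenvalues of a matrix $P$ near a point $\zeta$ can be read off, with exponential accuracy, from the Gram matrix of the vectors $(P-\zeta)^{-k}v$, $k\le m$, where $v$ is a random vector. We take these vectors as coordinates. The Jacobian contains $|\det(P-\zeta)|^{2m}$, and the determinant is affine in each row of each factor. Hence a row is seen only through about $m$ linear functionals, to which a local central limit theorem applies. Orthonormalizing such vectors is Arnoldi's method \cite{Ar}. The change of variables is related to the partial Schur decomposition of \cite{EKS,MO}. The difference is that here the determinant is taken at the fixed point $\zeta$, and its moments never have to be computed.

The paper is organized as follows. Section \ref{S2} recalls the Gaussian theory and lists the hypotheses. Section \ref{S3} states the results. Sections \ref{S4}--\ref{S6} construct the Krylov coordinates and prove that their law is universal. The theorems are proved in Sections \ref{S7} and \ref{S8}.

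\section{Products of random matrices and their Gaussian counterparts}\label{S2}
Fix $n\ge1$ and let
$$P=X_1X_2\cdots X_n,$$
where the $X_j$ are of size $N\times N$ and all $nN^2$ entries are independent. We write $\PP_G$ and $\E_G$ when the entries are standard complex Gaussians. Let $\cN(B)$ be the number of eigenvalues of $P$ in a set $B$, and put $\cN(r)=\cN(\disc(0,r))$.

Under $\PP_G$ the eigenvalues form a determinantal process with kernel $\sum_{k<N}(\lambda\bar\lambda')^k/(k!)^n$ with respect to a radial weight (Akemann and Burda \cite{AB}). Summing over all $k\ge0$ gives the generalized infinite Ginibre ensemble, whose law we denote by $\PP_\infty$. Both ensembles have intensity at most $C|\lambda|^{2/n-2}$ for $|\lambda|\ge1$ \cite{AB}.

Akemann and Strahov \cite{AS}, extending Kostlan \cite{Ko}, showed that the moduli of the points are distributed as independent variables $R_k^{(n)}$, with $k\le N$ or $k<\infty$ respectively. Here $(R_k^{(n)})^2$ is a product of $n$ independent $\mathrm{Gamma}(k,1)$ variables. They deduced that
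\begin{align}
\log\PP_\infty\{\cN(r)=0\}&\sim-\tfrac n4\,r^{4/n}&&(r\to\infty),\label{AS1}\\
\log\PP_\infty\{\cN(r)\ge k\}&\sim-\tfrac n2\,k^2\log k&&(k\to\infty,\ r\text{ fixed}).\label{AS2}
\end{align}

Fix $A\ge2$. We call a random variable $x\in\C$ with density $f$ \emph{admissible} if
$$f\le A,\qquad \E e^{|x|^2/A}\le A,\qquad \E|x|^2=1,\qquad \E x=\E x^2=\E x^3=\E x^2\bar x=0.$$
We call it \emph{smooth} if, in addition, $f$ is positive and $C^2$, and the first and second derivatives of $\log f$ are bounded by $A(1+|x|)^A$. For suitable $A$, the normalized uniform laws on a disc and on a square are admissible. Their convolutions with an arbitrarily small Gaussian are smooth, after normalization.

Fix $\kappa\in(0,1/2)$. Given $\theta>0$, we study a window $\Delta=\disc(\zeta,\varrho)$ with $\zeta=z^n$, of one of two kinds:
\begin{itemize}
\item[(O)] \emph{the origin:} $n\ge2$, $z=0$ and $\varrho=N^{n\theta/2}$;
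\item[(B)] \emph{the bulk:} $n\ge1$, $\kappa\le|z|/\sqrt N\le1-\kappa$ and $\varrho=|z|^{n-1}N^{\theta/2}$.
\end{itemize}
In both cases the window typically contains of the order of $N^\theta$ eigenvalues.

\section{Statement of results}\label{S3}
There is a $\theta=\theta(n,A,\kappa)>0$ such that the following theorems hold for all $N\ge N_0(n,A,\kappa)$.

\subsection{Universality of rare events}
\begin{thm}\label{T1}
Let the entries be smooth, and assume (O) or (B). Then every event $E$ determined by the eigenvalues in $\Delta$ satisfies
\begin{equation}\label{main}
|\PP(E)-\PP_G(E)|\le N^{-1/10}\,\PP_G(E)+\exp\{-N^{3\theta}\}.
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Let $n\ge2$, let the entries be admissible, and assume (O) or (B). Then \eqref{main} holds for $E=\{\cN(B)\in I\}$, for every disc $B\subset\Delta$ and every set $I$ of integers.
\end{thm}

\noindent{\bf Remarks.}\\
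(a) In Theorem \ref{T1}, let $E$ have Gaussian probability at least $\exp\{-N^{3\theta}/2\}$. Applying \eqref{main} to subsets of $E$ shows that the laws of the eigenvalues in $\Delta$ \emph{conditioned on $E$} are $O(N^{-1/10})$-close in total variation. Thus the configuration around a large hole is universal too.\\
(b) Theorem \ref{T1} fails for entries taking finitely many values, since there are then finitely many possible spectra.\\
(c) The exponent $\theta$ given by the proof is small, and we have not optimized it. We do not treat larger windows, the spectral edge, the point $\zeta=0$ for $n=1$, or nonzero third moments.

\subsection{The decay of the hole probabilities}
\begin{thm}\label{T3}
\textbf{(A)} Let $n\ge2$ and let the entries be admissible. Uniformly in $0<r\le N^{n\theta/2}$,
$$\PP\{\cN(r)=0\}=\big(1+O(N^{-1/10})\big)\prod_{k=1}^\infty\PP\{R_k^{(n)}>r\}.$$
In particular, $r^{-4/n}\log\PP\{\cN(r)=0\}\to-n/4$ as $r\to\infty$ in this range.

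\textbf{(B)} Let $n=1$, let the entries be smooth, and let $\kappa\le|\zeta|/\sqrt N\le1-\kappa$. Uniformly over Borel sets $B\subset\disc(0,N^{\theta/2})$,
$$\PP\{\cN(\zeta+B)=0\}=\big(1+O(N^{-1/10})\big)\,\PP_\infty\{\cN(B)=0\}.$$
\end{thm}

\noindent{\bf Remark.} The error in the logarithm is $o(1)$. So every term of an asymptotic expansion of the Gaussian log-probability, down to the constant, is universal. In particular, (B) carries the disc asymptotics of \cite{F}, and the results of \cite{AR} for other shapes, over to non-Gaussian matrices.

\subsection{Overcrowding}
\begin{thm}\label{T4}
Let $n\ge2$, let the entries be admissible, and fix $r>0$. As $N\to\infty$, uniformly in $1\le k\le N^\theta$,
$$\PP\{\cN(r)\ge k\}=\big(1+O(N^{-1/10})\big)\,\PP_\infty\{\cN(r)\ge k\}.$$
In particular, this probability is $\exp\{-\frac12nk^2\log k\,(1+o(1))\}$ as $k\to\infty$ in this range.
\end{thm}

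\section{The Krylov coordinates}\label{S4}
Constants $C,c>0$ depend only on $n,A,\kappa$. We put
$$J=\lceil N^{4\theta}\rceil,\qquad m=J^4,\qquad L=m^2,\qquad K=L^3,$$
and take $\theta$ so small that each of the finitely many powers $K^C$ below is at most $N^{1/100}$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the operator norm, and $X=(X_1,\dots,X_n)$. The index of $X_j$ is read modulo $n$. After multiplying $X_1$ by a unimodular constant, we may assume $z\ge0$.

\subsection{The change of variables}
Let $v$ be uniform on the unit sphere of $\C^N$ and independent of $X$. Put $G=(P-\zeta)^{-1}$. Almost surely $v,Gv,\dots,G^mv$ are linearly independent. Let $Q=(q_1,\dots,q_m)$ be the Gram--Schmidt orthonormalization of $Gv,\dots,G^mv$. Then $v$ is a positive multiple of
$$v_0=w+Q\alpha,\qquad \alpha\in\C^m,\quad |w|=1,\quad Q^*w=0.$$
Put $V=(Gv_0,\dots,G^mv_0)$ and take the QR decompositions
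$$X_{j+1}\cdots X_nV=Q_jR_j,\qquad 1\le j\le n.$$
Thus $Q_n=Q$. We write $R=R_n$ and $Q_0=(Q,w)$.

Let $R_{[k]}$ be the leading $k\times k$ block of $R$, and define
$$B=\diag(1,R_{[m-1]})R^{-1},\qquad H_j=R_{j-1}R_j^{-1}\ \ (j\ge2),\qquad H_1=B(H_2\cdots H_n)^{-1}.$$
Each $H_j$ is upper triangular with positive diagonal entries $h_{jk}$, and $(P-\zeta)Q=(v_0,q_1,\dots,q_{m-1})B$. Let $\beta$ be the first row of $H_1$, let $S$ have ones on the superdiagonal and zeros elsewhere, and put $Z=\zeta(H_2\cdots H_n)^{-1}$. Then
\begin{equation}\label{XY}
X_j=Q_{j-1}Y_jQ_j^*+X_j^\perp,\qquad Y_1=\begin{pmatrix}Z+SH_1+\alpha\beta\\ \beta\end{pmatrix},\qquad Y_j=H_j\ \ (j\ge2),
\end{equation}
where $X_j^\perp=X_j(1-Q_jQ_j^*)$. The \emph{Krylov coordinates} are
$$\h=(\sqrt N\alpha,\ H_1,\ H_2-z,\ \dots,\ H_n-z).$$
The $k$th \emph{column} of $\h$ consists of $\sqrt N\alpha_k$ and the $k$th columns of the $n$ matrices. We write $\h^\circ$ for the first $m-1$ columns.

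Let $\Theta=(Q_0,\dots,Q_{n-1})$ and $\Xi=(\Theta,X^\perp)$. Let $\m$ be the law of $\Xi$ under which the frames are independent and Haar distributed, and the $X_j^\perp$ are independent standard complex Gaussian matrices multiplied by $1-Q_jQ_j^*$. Let $F(X)$ be the density of $X$ with respect to $\PP_G$.

\begin{prop}\label{Pdens}
The pair $(\h,\Xi)$ has the law
$$\mathcal Z^{-1}\,\pi(\h)\,e^{-\cE(\h)}\,|D|^{2m}\,F(X)\,d\h\,\m(d\Xi),$$
where $\mathcal Z$ does not depend on the laws of the entries, and
\begin{gather*}
\pi(\h)=\prod_{j,k}h_{jk}^{2k-1},\qquad D=\frac{\det(P-\zeta)}{\det(H_1\cdots H_n)},\\
\cE(\h)=N\log(1+|\alpha|^2)+\sum_j|Y_j|^2-mnz^2 .
\end{gather*}
\end{prop}

\begin{proof}
We omit constant factors. Fix $X_2,\dots,X_n$ and $v$, and for the moment normalize $V=(v_1,\dots,v_m)$ using $v$ instead of $v_0$. Then $V$ is the unique zero of the affine map $V\mapsto(P-\zeta)V-(v,v_1,\dots,v_{m-1})$, whose real Jacobian is $|\det(P-\zeta)|^{2m}$. This equation prescribes $X_1Q_1R_1$ and leaves $X_1^\perp$ free. By the coarea formula,
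$$dX_1=|\det(P-\zeta)|^{2m}(\det R_1)^{-2N}\,dV\,dX_1^\perp .$$
The QR decomposition gives $dV=\prod_kR_{kk}^{2(N-k)+1}dR\,dQ$. Successively for $j=n,\dots,2$, it also gives $dX_j=\prod_kh_{jk}^{2(N-k)+1}dH_j\,dQ_{j-1}\,dX_j^\perp$. Given $Q$, the vector $w$ is uniform and $\alpha$ has density $(1+|\alpha|^2)^{-N}$. Since $R_1=H_2\cdots H_nR$, the triangular variables carry the measure
\begin{equation}\label{tri}
\prod_kR_{kk}^{1-2k}\,dR\ \prod_{j\ge2}\prod_kh_{jk}^{1-2k}\,dH_j .
\end{equation}
It is invariant under scaling of $R$, so we may return to the normalization by $v_0$.

Given the earlier columns, the map from the $k$th column of $R$ to that of $R^{-1}$ has Jacobian $(\det R_{[k-1]})^{-2}R_{kk}^{-2k}$. Multiplication by $\diag(1,R_{[k-1]})$ contributes $(\det R_{[k-1]})^2/R_{k-1,k-1}$, because the last coordinate is real (here $R_{00}=1$). Since $R_{kk}=(B_{11}\cdots B_{kk})^{-1}$, it follows that
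$$\prod_kR_{kk}^{1-2k}\,dR=\prod_kB_{kk}^{2k-1-2m}\,dB.$$
Finally, $dB=\prod_{j\ge2}\prod_kh_{jk}^{2k-1}dH_1$ and $B_{kk}=\prod_jh_{jk}$. So \eqref{tri} equals $\pi(\h)\det(H_1\cdots H_n)^{-2m}\prod_jdH_j$. The claim follows from $|X_j|^2=|Y_j|^2+|X_j^\perp|^2$.
\end{proof}

\subsection{The determinant}
Define $\cL$ on $(\C^N)^n$ by $(\cL u)_j=X_ju_j-zu_{j-1}$, with $u_0=u_n$. Then $\det\cL=\det(P-\zeta)$. Put
$$\cU=\bigoplus_{j=1}^n\ran Q_j,\qquad \cU'=\bigoplus_{j=1}^n\ran Q_{j-1}.$$
Let $x_{ja}$ be the $a$th row of $X_j$, and let $e_{ja}$ be the $a$th unit vector in block $j$. Let $\sigma_j=z^{n-j+1}/(h_{jm}\cdots h_{nm})$. Put $\ell(\h)=(1,\alpha_m,\sigma_2,\dots,\sigma_n)$ in case (B), and $\ell(\h)=(1,\alpha_m)$ in case (O). Note that $\ell$ depends only on the last column of $\h$.

\begin{prop}\label{Pdet}
There is a vector $\D=\D(\Xi)$ with $D=\D\cdot\ell(\h)$. For each $(j,a)$ there is a subspace $\cW_{ja}\supset\ran Q_j$ of dimension at most $m+n+1$, determined by $\Theta$ and the rows of $X^\perp$ other than $x_{ja}^\perp$, with the following properties.
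\begin{itemize}
\item[(a)] $\D$ depends on $x_{ja}^\perp$ only through its restriction to $\cW_{ja}$.
\item[(b)] Each $y\in\cW_{ja}$ is the $j$th block of some $u$ with $\cL u\in\cU'+\C e_{ja}$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{XY}, $\cL$ maps $\cU$ into $\cU'$, and these spaces have dimensions $nm$ and $nm+1$. The image is annihilated by the functional
$$y\mapsto(q_m^*-\alpha_mw^*)y_1+\sum_{j\ge2}\sigma_j(Q_{j-1}e_m)^*y_j .$$
So the maximal minors of $\cL|_\cU$ are proportional, up to signs, to the coefficients of this functional.

Consider the minor that omits $q_m$ in the first block. Replacing the basis vector $w$ by $v_0$ does not change it, so up to sign it is the determinant of
$$(c_1,\dots,c_n)\mapsto\big(H_1c_1+S^T(Zc_1-zc_n),\ H_2c_2-zc_1,\ \dots,\ H_nc_n-zc_{n-1}\big).$$
If the last $n-1$ components vanish, then $zc_n=Zc_1$. By Schur complementation the minor is $\pm\prod_j\det H_j$.

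Multilinearity of $\det\cL$ now gives $D=\D\cdot\ell$. Up to a phase depending on $\Theta$, each component of $\D$ is a determinant whose columns are the images under $\cL$ of a fixed basis of $\cU^\perp$, together with $nm$ fixed vectors of $\cU'$. These columns depend only on $\Xi$.

Expand such a determinant along the row $(j,a)$. It becomes $x_{ja}^\perp u_j$ plus a term independent of $x_{ja}^\perp$, where $u\in\cU^\perp$ is built from the cofactors. The other rows annihilate the cofactor vector, which means that $\cL u\in\cU'+\C e_{ja}$. Let $\cW_{ja}$ be spanned by $\ran Q_j$ and these vectors $u_j$.
\end{proof}

\subsection{The Gaussian weight}
Let $\Omega$ be the convex set of all $\h$ with positive $h_{jk}$ and $|\h|\le L$. For $\D\ne0$ put
$$\omega(\h)=\pi(\h)e^{-\cE(\h)}|\D\cdot\ell(\h)|^{2m}.$$

\begin{prop}\label{Pweight}
\textup{(a)} On $\Omega$ we have $\cE=\mathfrak q+O(L^4N^{-1/2})$. Here $\mathfrak q$ is a sum of quadratic forms in the separate columns of $\h$, and $c|\h|^2\le\mathfrak q\le C|\h|^2$. On $\Omega$ the first derivatives of the $Y_j$ are bounded by $C$, and $Y_j$ differs by at most $CL$ from $z$ times the (rectangular) identity.

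\textup{(b)} If $\h_0\in\Omega$ and $\delta\le1/N$, the integral of $\pi|\D\cdot\ell|^{2m}$ over $\Omega\cap\{|\h-\h_0|\le\delta\}$ is at least $\delta^{Cm^2}|\D|^{2m}$.

\textup{(c)} We have $\sup_\Omega\omega\le N^{Cm^2}|\D|^{2m}$, $\int_\Omega\omega\ge N^{-Cm^2}|\D|^{2m}$, and
$$\int_{|\h|>L/4}\omega\le e^{-cL^2}\int_\Omega\omega .$$
\end{prop}

\begin{proof}
Let $\gamma_k=1+\sum_{l\ge k}|\alpha_l|^2$, $u_k=\log(\gamma_k/\gamma_{k+1})$ and $\varphi(t)=t-1-\log t$. A superscript $+$ denotes the strictly upper triangular part. Completing the square in $\beta_k$, and using $Z_{kk}\prod_{j\ge2}h_{jk}=z^n$, gives
\begin{align*}
\cE={}&\sum_k\Big[(N-z^2)u_k+z^2\varphi\Big(\frac{e^{-u_k}Z_{kk}^2}{z^2}\Big)+z^2\sum_{j\ge2}\varphi\Big(\frac{h_{jk}^2}{z^2}\Big)+\gamma_k\Big|\beta_k+\frac{\bar\alpha_kZ_{kk}}{\gamma_k}\Big|^2\Big]\\
&+|(Z+SH_1+\alpha\beta)^+|^2+\sum_{j\ge2}|H_j^+|^2 .
\end{align*}
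In case (O), $Z=0$ and $z^2\varphi(t/z^2)$ is to be read as $t$. All terms are nonnegative.

In case (B) we have $Z=z-\sum_{j\ge2}(H_j-z)+O(L^2/z)$ on $\Omega$. With $y_{jk}=h_{jk}-z$, Taylor expansion gives
\begin{align*}
\mathfrak q={}&\sum_k\Big[(N-z^2)|\alpha_k|^2+|\beta_k+z\bar\alpha_k|^2+2\Big(\sum_{j\ge2}y_{jk}\Big)^2+2\sum_{j\ge2}y_{jk}^2\Big]\\
&+\Big|SH_1-\sum_{j\ge2}H_j^+\Big|^2+\sum_{j\ge2}|H_j^+|^2 .
\end{align*}
In case (O) we get $\mathfrak q=|\h|^2$. The other claims in (a) follow from \eqref{XY}.

The set $\Omega$ is convex and contains a unit ball. So the set in (b) contains a ball of radius $\delta/(8L)$ on which all $h_{jk}\ge\delta/(8L)$. There the nonconstant components of $\ell$ can serve as coordinates, with distortion at most $N^C$. The affine function $\D\cdot\ell$ therefore has modulus at least $\delta^C|\D|$ on a sub-ball of radius $\delta^C$. This proves (b).

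The first bound in (c) is immediate. The second follows from (b) at a point with $|\h_0|\le m$. For the third, the formula for $\cE$ shows that $\cE\le t\le L^2$ implies $|\h|\le C\sqrt t$. It also shows that $\cE\le t$ implies $|\h|+|\ell|\le(Ne^{t/N})^{Cm}$ for every $t$. The integral is thus at most
$$|\D|^{2m}\sum_{t\in\mathbb N,\ t\ge cL^2}e^{-t}(Ne^{t/N})^{Cm^3}.$$
This suffices, because $m^3\log N=o(L^2)$ and $m^3=o(N)$.
\end{proof}

\section{Delocalization}\label{S5}
When $n=1$ we enlarge $\cW_{1a}$ by the vector $e_a$. Let $U=U_{ja}$ be a matrix whose columns form an orthonormal basis of $\cW_{ja}$ if $n\ge2$, and of $\cW_{1a}\cap e_a^\perp$ if $n=1$. Write $U_b$ and $Q_{j,b}$ for the $b$th rows of $U$ and $Q_j$. For a smooth entry with density $f$, define
$$W(x)=\nabla\log f(x)+2x\in\R^2=\C,$$
and let $W_j$ be the matrix of these values for the entries of $X_j$.

Let $\Gamma_{ja}$ be the event
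\begin{equation}\label{good}
\max_b|U_b|\le K^{C_0}N^{-1/8},\qquad \sum_b|Q_{j,b}||U_b|^3\le K^{C_0}N^{-5/8},\qquad |x_{ja}U|\le K .
\end{equation}
Let $\Gamma$ be the intersection of these events. For $n=1$, where the entries are always assumed smooth, $\Gamma$ also includes the condition
\begin{equation}\label{gooddiag}
\|Q_0^*\,W^{\rm d}\,Q\|\le K^{C_0}N^{-1/8},
\end{equation}
where $W^{\rm d}$ is the diagonal part of $W_1$.

\begin{prop}\label{Pdeloc}
For a suitable constant $C_0$, $\PP\{\h\in\Omega,\ \Gamma\text{ fails}\}\le e^{-K}$.
\end{prop}

We use the following standard consequences of the Hanson--Wright inequality \cite{RV13} and of net arguments. Each fails with probability at most $e^{-2K}$, and we apply them at most $N^C$ times.
\begin{itemize}
\item[(S1)] $\|X_j\|\le C\sqrt N$, all entries are at most $C\sqrt K$ in modulus, and $\|v\|_\infty\le C\sqrt{K/N}$.
\item[(S2)] On a subspace of dimension at most $K$ that is independent of a row $x$, we have $|xy|\le C\sqrt K|y|$. If the subspace is independent of $X_j$, then also $|X_jy|=(1+o(1))\sqrt N|y|$ on it.
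\item[(S3)] At most $CN^{3/4}$ singular values of $X_j-z$ are below $2N^{1/4}$.
\end{itemize}
For (S3), delete $k=\lceil N^{3/4}\rceil$ rows. Each remaining row is at distance at least $c\sqrt k$ from the span of the others. By the negative second moment identity \cite{TV10}, the inverse squares of the singular values of the remaining matrix sum to at most $CN/k$. Interlacing gives the claim.

The next lemma adapts an argument of Rudelson and Vershynin \cite{RV15}.

\begin{lem}\label{LRV}
Let $\sqrt N\le l\le N/4$, and let $\cK$ be a subspace of dimension at most $l/2$ that is independent of $X_j$. With probability at least $1-e^{-cl}$, every unit vector $y$ satisfies
$$\|y\|_4\le C\log N\,\big(\sqrt{l/N}+\dist(X_jy,\cK)/\sqrt l\,\big).$$
\end{lem}

\begin{proof}
Let $k=\lfloor l/\log^2N\rfloor$. Fix $\lfloor N/l\rfloor$ disjoint sets $T$ of $l$ indices. For one of them and a set $I$ of $k$ indices, choose $\lfloor l/2\rfloor$ orthonormal vectors orthogonal to $\cK$ and to the columns of $X_j$ outside $I\cup T$. Let $\Phi$ be the matrix they form; it is independent of the columns in $I\cup T$.

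With probability $1-e^{-cl}$, the matrix $\Phi^*X_j$ restricted to the columns $I$ has least singular value at least $c\sqrt l$, and restricted to $T$ has norm at most $C\sqrt l$. Since $N^k=e^{o(l)}$, this holds for all $I$ and $T$ at once. Then $|y_I|\le C|y_T|+C\dist(X_jy,\cK)/\sqrt l$.

Some $T$ has $|y_T|^2\le2l/N$. Hence $|y_I|\le\eta:=C(\sqrt{l/N}+\dist(X_jy,\cK)/\sqrt l)$ for all $I$. Take for $I$ the $k$ largest coordinates. Then $\|y\|_4^4\le\eta^4+\eta^2/k$, and $1/k\le C\eta^2\log^2N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pdeloc}]
We work on $\{\h\in\Omega\}$.

\emph{Step 1: one row.} Fix the $b$th row $x$ of $X_i$, and let a prime mark matrices formed with an independent copy of this row. Each of $X_l$, $\cL^{-1}$ and $G$ differs from its primed version by a matrix of rank at most one, whose range lies in a line independent of $x$. For $G$ this line is spanned by $G'X_1\cdots X_{i-1}e_b$. So each of these matrices maps a subspace independent of $x$ into another such subspace, of dimension larger by at most one.

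Starting from $v$ and $e_a$, we conclude that $\ran Q_l$ and $\cW_{ja}$, together with their images under at most $n$ factors, lie in a subspace of dimension at most $Cm$ that is independent of $x$. By (S2),
\begin{equation}\label{thin}
|xy|\le C\sqrt K|y|\quad\text{for all rows $x$ and all $y$ in these spaces.}
\end{equation}
This gives the last condition in \eqref{good}.

\emph{Step 2: angles.} For $q\in\ran Q_j$ we have $|X_jq|\le(z+CL)|q|\le(1-\kappa/2)\sqrt N|q|$. Suppose that $|X_jg|=(1+o(1))\sqrt N|g|$ on a subspace $\cG$. Then $|X_jg|\le|X_jq|+C\sqrt N|q+g|$ yields
\begin{equation}\label{angle}
|q|+|g|\le C|q+g|\qquad(q\in\ran Q_j,\ g\in\cG).
\end{equation}

\emph{Step 3: case (B).} Take the $b$th rows in $X_jQ_j=Q_{j-1}H_j$ $(j\ge2)$ and in $X_1Q_1=Q(Z+SH_1)+v_0\beta$. By \eqref{thin} and $z\ge\kappa\sqrt N$, all rows of all $Q_j$ have norm at most $C\sqrt{K/N}$.

Let $n\ge2$, $y\in\cW_{ja}$ and $P_j=X_{j+1}\cdots X_nX_1\cdots X_j$. Following the relations of Proposition \ref{Pdet}(b) once around the cycle, we obtain
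\begin{equation}\label{cycle}
(P_j-\zeta)y=q+g,\qquad q\in\ran Q_j,\quad g\in\cG,
\end{equation}
where $\cG$ is spanned by $X_{j+1}\cdots X_nv$ and $X_{j+1}\cdots X_nX_1\cdots X_{j-1}e_a$. This space is independent of $X_j$, so \eqref{angle} gives $|q|+|g|\le CN^{n/2}|y|$.

Moreover, $\|g\|_\infty\le C\sqrt{K/N}|g|$ on $\cG$. For $j<n$ this follows from (S2), as $\cG$ is the image under $X_{j+1}$ of an independent space. For $j=n$ the two generators satisfy this bound and are nearly orthogonal. By \eqref{thin}, also $\|P_jy\|_\infty\le C\sqrt KN^{(n-1)/2}|y|$. Since $\zeta\ge cN^{n/2}$, \eqref{cycle} gives $|y_b|\le C\sqrt{K/N}|y|$.

For $n=1$, \eqref{cycle} holds with $\cG=\spn(v,e_a,X_1e_a)$. Conditioning on $v$ and the $a$th column of $X_1$ shows that Step 2 applies to $\cG$. The three generators are nearly orthogonal, so $|g_b|\le C\sqrt{K/N}|g|$ for $b\ne a$. We get the same bound on $y_b$ for $b\ne a$.

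Thus $|U_b|\le C\sqrt{K/N}$ for all $b$, and \eqref{good} follows.

\emph{Step 4: case (O).} Unit vectors $q\in\ran Q_j$ satisfy $|X_jq|\le CL$. Lemma \ref{LRV} with $\cK=0$ and $l=\lceil\sqrt N\rceil$ gives $\|q\|_4\le K^CN^{-1/4}$.

Let $y\in\cW_{ja}$ be a unit vector. Then $X_jy=q+g$, where $g\in\spn(v,e_a)$ and $q\in\ran Q_{j-1}$, with $Q$ in place of $Q_0$ if $j=1$. By \eqref{angle}, $|q|\le C\sqrt N$. Also $|X_{j-1}q|\le CL|q|$.

Let $\cK$ be spanned by $v$, $e_a$ and the right singular vectors of $X_{j-1}$ with singular value below $N^{1/4}$. Since $n\ge2$, this space is independent of $X_j$. Its dimension is at most $CN^{3/4}$, and $\dist(X_jy,\cK)\le CLN^{1/4}$. Lemma \ref{LRV} with $l$ of order $N^{3/4}$ gives $\|y\|_4\le K^CN^{-1/8}$. H\"older's inequality now yields \eqref{good}.

\emph{Step 5: the diagonal for $n=1$.} Let $X^{\rm o}$ be $X_1$ with its diagonal set to zero. Let $\cK$ be spanned by $v$ and the right singular vectors of $X^{\rm o}-z$ with singular value below $N^{1/4}$. It is independent of $W^{\rm d}$ and has dimension at most $CN^{3/4}$.

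The columns of $Q$ satisfy $|(X^{\rm o}-z)q|\le C\sqrt K$. Hence the columns of $Q_0$ belong to the set of unit vectors with sup norm at most $C\sqrt{K/N}$ that lie within $C\sqrt KN^{-1/4}$ of $\cK$. This set has a net of mesh $C\sqrt KN^{-1/4}$ and cardinality $N^{CN^{3/4}}$.

The entries of $W^{\rm d}$ are independent and centred, and by (S1) they may be truncated at $K^C$. Hoeffding's inequality and a union bound give $|y^*W^{\rm d}y'|\le K^CN^{-1/2}N^{3/8}$ for all $y,y'$ in the net. This proves \eqref{gooddiag}.
\end{proof}

\section{Universality of the Krylov coordinates}\label{S6}
\subsection{Projections of one row}
Part (a) below is a pointwise form of a principle behind entropic central limit theorems (see \cite{ABBN}): conditioning on a spread-out projection nearly annihilates the non-Gaussian part of the score.

\begin{lem}\label{LCLT}
Let $x$ be a row of independent admissible entries. Let $U$ be an $N\times p$ matrix with orthonormal columns, with $p\le K$ and $\max_b|U_b|\le K^{-10}$. Let $f_U$ be the continuous density of $xU$, and let $|y|\le2K$.

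\textup{(a)} If the entries are smooth, then $\big|\E[W(x_b)\mid xU=y]\big|\le CK^6|U_b|^3+e^{-K}$.

\textup{(b)} If the entries of another such row have the same moments up to order $24$, then its projected density $\tilde f_U$ satisfies
$$\tilde f_U(y)/f_U(y)=1+O\Big(K^{50}\sum_b|U_b|^{25}+e^{-K}\Big).$$
\end{lem}

\begin{proof}
Identify $\C^p$ with $\R^{2p}$, and write $s\cdot(xU)=\sum_bs_b\cdot x_b$. Then $|s_b|\le|U_b||s|$ and $\sum_bs_b\cdot s_b=s\cdot s$, also for complex $s$. Let $M_b(s_b)=\E e^{s_b\cdot x_b}$. Fourier inversion along $s=2y+it$ gives
$$f_U(y)=(2\pi)^{-2p}\int_{\R^{2p}}e^{-s\cdot y}\prod_bM_b(s_b)\,dt .$$
By the moment conditions, $\log M_b(s_b)=s_b\cdot s_b/4+O(|s_b|^4)$ near $0$. Also $\sum_b|U_b|^4\le K^{-19}$. So for $|t|\le K^2$ the integrand equals $e^{-|y|^2-|t|^2/4}(1+O(K^{-11}))$.

For $|t|>K^2$ write $M_b(s_b)=M_b(2y_b)\phi_b(t_b)$, where $\phi_b$ is the characteristic function of a tilted entry. The tilted densities are bounded in $L^2$ and have bounded variance. Hence $\|\phi_b\|_2\le C$ and $|\phi_b(t_b)|\le\exp\{-c\min(|t_b|^2,1)\}$.

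By the Cauchy--Binet formula there are two disjoint sets of $p$ rows of $U$, avoiding any prescribed row, with determinants at least $N^{-p}$ in modulus. By the Cauchy--Schwarz inequality, the product of the corresponding $2p$ factors $|\phi_b|$ has integral at most $N^{Cp}$. Since $\min(|t_b|^2,1)\ge K^4|t_b|^2/|t|^2$, the other factors have product at most $e^{-cK^4}$, even if the prescribed row is left out. So the region $|t|>K^2$ contributes $O(e^{-2K})$ relative to the main term.

For (b), note that $\log M_b-\log\tilde M_b=O(|s_b|^{25})$ near $0$. For (a), the numerator of the conditional expectation is the same integral with $M_b(s_b)$ replaced by
$$\E\big[W(x_b)e^{s_b\cdot x_b}\big]=2\nabla M_b(s_b)-s_bM_b(s_b).$$
This is $M_b(s_b)\,O(|s_b|^3)$ for $|t|\le K^2$, and it is bounded for all $t$.
\end{proof}

\subsection{The law of the coordinates inside $\Omega$}
From now on we assume the hypotheses of Theorem \ref{T1} or of Theorem \ref{T2}. Let $\nu^\circ$ be the probability measure on $\{|\h^\circ|\le L/2\}$ whose density is proportional to the factors of $\pi e^{-\mathfrak q}$ that belong to the first $m-1$ columns. It does not depend on the laws of the entries.

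\begin{prop}\label{Pinside}
We have $\PP\{L/4<|\h|\le L\}\le e^{-cL^2}$. For every measurable $\psi$ with values in $[0,1]$,
$$\E[\psi(\h^\circ);\h\in\Omega]=\big(1+O(N^{-1/9})\big)\,\nu^\circ(\psi)\,\PP\{\h\in\Omega\}+O(e^{-cL^2}).$$
\end{prop}

\begin{proof}
In Steps 1--3 the entries are smooth. Regard $X$ as the function \eqref{XY} of $(\h,\Xi)$. Let $\cF=\sigma(\Theta,\D)$, and put
$$\rho(\h)=\E_\m[F(X)\mid\cF].$$
By Proposition \ref{Pdens}, $(\h,\Theta,\D)$ has density $\mathcal Z^{-1}\omega\rho$ with respect to $d\h\otimes\m$. We show that $\rho$ is essentially constant on $\Omega$.

\emph{Step 1: the gradient of $\rho$.} Let $\Gamma^+$ and $\Gamma_{ja}^+$ be defined with the right-hand sides of \eqref{good} and \eqref{gooddiag} doubled. We claim that on $\Omega$
\begin{equation}\label{grad}
|\nabla\rho|\le\varepsilon\rho+\mathfrak b,\qquad\varepsilon=K^CN^{-1/8},\qquad \mathfrak b=\E_\m\big[(N+|X|)^CF\,1_{(\Gamma^+)^c}\mid\cF\big].
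\end{equation}
Smooth densities have Gaussian decay, so we may differentiate under the expectation. The derivative of $\log F$ in a coordinate of $\h$ is $\sum_j\operatorname{Re}\operatorname{tr}\big[(Q_{j-1}^*W_jQ_j)^*\partial Y_j\big]$. It therefore suffices to bound $\E_\m[FQ_{j-1}^*W_jQ_j\mid\cF]$.

Fix $\h$ and $(j,a)$. Let $\cF_{ja}$ be generated by $\Theta$, the other rows of $X^\perp$, and the restriction of $x_{ja}^\perp$ to $\cW_{ja}$. By Proposition \ref{Pdet}, $\cF\subset\cF_{ja}$, and clearly $\Gamma_{ja}^+\in\cF_{ja}$. Given $\cF_{ja}$, the law of $x_{ja}$ under $F\,d\m$ is its original product law, conditioned on its restriction to $\cW_{ja}$. On $\Gamma_{ja}^+$, Lemma \ref{LCLT}(a) and \eqref{good} therefore give
$$\Big|\E_\m\Big[F\sum_b(W_j)_{ab}Q_{j,b}\,\Big|\,\cF_{ja}\Big]\Big|\le K^CN^{-5/8}\,\E_\m[F\mid\cF_{ja}].$$
For $n=1$ the term $b=a$ is omitted here, and these terms are bounded together by \eqref{gooddiag}.

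Now multiply by $Q_{j-1,a}^*$, sum over $a$, and use $\sum_a|Q_{j-1,a}|\le\sqrt{N(m+1)}$. On the exceptional events use $|W_j|\le(N+|X|)^C$. This proves \eqref{grad}.

\emph{Step 2: the error term.} Fix $\Xi$ and let $\delta=(N+|X^\perp|)^{-C_1}$ with $C_1$ large. Let $\h,\h'\in\Omega$ be within distance $\delta$. Then $F$ changes by at most a factor $2$ between them. If $\Gamma^+$ fails at $\h$, then $\Gamma$ fails at $\h'$; note that $U$ and $Q_j$ depend on $\Xi$ only. Average over $\h'$ with the weight $\pi|\D\cdot\ell|^{2m}$, and use Proposition \ref{Pweight}(a),(b). This gives
\begin{equation}\label{bad}
\mathcal Z^{-1}\,\E_\m\Big[|\D|^{2m}\int_\Omega\mathfrak b\Big]\le e^{CL^2}\,\E\big[(N+|X|)^{Cm^2};\ \h\in\Omega,\ \Gamma\text{ fails}\big]\le e^{-K/3}.
\end{equation}
The last step uses the Cauchy--Schwarz inequality, Proposition \ref{Pdeloc} and $K=L^3$.

\emph{Step 3: integration.} By \eqref{grad} and Gronwall's inequality, for almost all $\h,\h'\in\Omega$,
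$$\rho(\h)\le e^{2\varepsilon L}\Big(\rho(\h')+2L\int_0^1\mathfrak b(s\h+(1-s)\h')\,ds\Big).$$
The integral of the inner $s$-integral over $\Omega\times\Omega$ is at most $N^{Cm^2}\int_\Omega\mathfrak b$, since one of $s$ and $1-s$ is at least $1/2$.

Let $\nu=\omega1_\Omega/\int_\Omega\omega$, and let $0\le\chi\le1$. Multiply the inequality by $\chi(\h)\omega(\h)\nu(\h')$ and integrate. Do the same with $\h$ and $\h'$ exchanged in the inequality. By Proposition \ref{Pweight}(c) and \eqref{bad},
$$\E[\chi(\h);\h\in\Omega]=(1+O(\varepsilon L))\,\E[\nu(\chi);\h\in\Omega]+O(e^{-K/4}).$$

By Proposition \ref{Pweight}(c), $\nu\{|\h|>L/4\}\le e^{-cL^2}$, which gives the first claim. Next consider the set where both $\h^\circ$ and the last column have norm at most $L/2$. There $\omega$ is the product of a function of $\h^\circ$ and a function of the last column, up to a factor $1+O(L^4N^{-1/2})$. Hence, for every $\D$,
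$$\nu(\psi)=(1+O(L^4N^{-1/2}))\,\nu^\circ(\psi)+O(e^{-cL^2}).$$
This gives the second claim.

\emph{Step 4: admissible entries, $n\ge2$.} Add a small Gaussian component to each entry, renormalize, and let it tend to zero at fixed $N$. The laws converge in total variation, so we may assume that the densities are continuous with Gaussian decay.

Each admissible entry $x$ has a smooth partner with the same moments up to order $24$, with $A$ replaced by a constant depending only on $A$. Indeed, let $g$ be the density of the sum of $x$ and an independent Gaussian of small variance $s$. Then $\log g$ obeys the derivative bounds, and the moments have changed by $O(s)$. Take the density $g(1+\chi p)$, where $\chi$ is a fixed smooth cutoff and $p$ is a real polynomial of degree $24$ that restores the moments. The linear system for $p$ is uniformly nondegenerate, because $g\le A$ and at least half of its mass lies in $\{\chi=1\}$. So $p=O(s)$, and a small fixed $s$ works.

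Replace the rows by their partners one at a time, as in Lindeberg's method. By Propositions \ref{Pdens} and \ref{Pdet}, the joint law of $\h$ and the variables generating $\cF_{ja}$ depends on the law of $x_{ja}$ only through the factor $f_U(x_{ja}U)$. On $\Gamma_{ja}$ this factor changes by $1+O(N^{-2})$, by Lemma \ref{LCLT}(b). Proposition \ref{Pdeloc} applies before and after the replacement. After all $nN$ steps, $\E[\chi(\h);\h\in\Omega]$ has changed by a factor $1+O(1/N)$ and an additive $O(Ne^{-K})$. Both claims follow from the smooth case.
\end{proof}

\subsection{The coordinates stay inside $\Omega$}
Let $s_1\le s_2$ denote the two smallest singular values of a matrix. If $X_1$ has independent entries with bounded densities and $T$ is deterministic, then
\begin{equation}\label{small}
\PP\{s_i(X_1-T)\le\eta\}\le N^C\eta^{2i},\qquad i=1,2 .
\end{equation}
Indeed, on this event there are $i$ rows, each within $N^C\eta$ of the span of the other $N-i$ rows. Given those $N-i$ rows, the $i$ rows are independent, and the component of each along a unit normal has density at most $CN$. We apply \eqref{small} to the product through the identity $P-\lambda=(X_1-\lambda Y^{-1})Y$, where $Y=X_2\cdots X_n$.

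\begin{prop}\label{Pcompare}
We have $\PP\{\h\notin\Omega\}\le Ce^{-J}$. For every measurable $\psi$ with values in $[0,1]$,
$$\E\psi(\h^\circ)=\big(1+O(N^{-1/9})\big)\,\E_G\psi(\h^\circ)+O(e^{-J}).$$
\end{prop}

\begin{proof}
By Proposition \ref{Pinside}, only the first claim needs proof. For Gaussian entries $F=1$, and Proposition \ref{Pweight}(c) gives $\PP_G\{|\h|>L/4\}\le e^{-cL^2}$.

Join an independent Gaussian array to $X$ by a path $X(t)$, $0\le t\le nN^2$, moving one entry at a time along a segment and keeping $v$ fixed. Outside an event of probability $e^{-J}$, all entries of both arrays are at most $J$ in modulus, and we work on this event. The moving entry has a bounded density, which on $\{|x|\le J\}$ is at most $Ce^{J^2}$ times the Gaussian density. By Proposition \ref{Pinside}, for each $t$,
\begin{equation}\label{layer}
\PP\{L/4<|\h(t)|\le L\}\le Ce^{J^2-cL^2}.
\end{equation}

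The maps $t\mapsto X_j(t)$ and $t\mapsto P(t)$ are $N^C$-Lipschitz. A grid of mesh $\eta$ has at most $N^C/\eta$ points, whereas \eqref{small} with $i=1$ is quadratic in $\eta$. Apply \eqref{small} on such grids, first to the $X_j(t)$ and then to $P(t)-\zeta$. With probability $1-O(e^{-J})$, all these matrices have $s_1\ge e^{-CJ}$ for all $t$. The vectors $G(t)^kv$, $k\le m$, are then bounded by $e^{CmJ}$ and are $e^{CmJ}$-Lipschitz in $t$.

Suppose that $\h(t)\in\Omega$. Then $\|B\|\le N^C$, and $R_{[k]}^{-1}=\diag(1,R_{[k-1]})^{-1}B_{[k]}$ gives $\|R^{-1}\|\le N^{Cm}$. So $(v_0,V)$ and all $R_j$ have least singular values at least $e^{-CmJ}$. It follows that $\h$ is $e^{CmJ}$-Lipschitz within distance $e^{-CmJ}$ of $t$.

Take a grid of mesh $e^{-C'mJ}$ with $C'$ large. If $|\h|\le L/4$ at one grid point, then $|\h|\le L$ at the next. Since $mJ=o(L^2)$, \eqref{layer} shows that with probability $1-O(e^{-J})$ no grid point has $L/4<|\h|\le L$. By induction along the grid, $|\h|\le L/4$ at the end of the path.
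\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S7}
It remains to recover the eigenvalues in the window from $\h^\circ$. Let $\Lambda=\{\lambda_1,\dots,\lambda_N\}$ be the spectrum of $P$, which is almost surely simple, and put $\mu_i=\varrho/(\lambda_i-\zeta)$. We call a sample $(X,v)$ \emph{regular} if $\h\in\Omega$, $\|X_j\|\le N$ for all $j$, and
\begin{gather}
s_1(X_j)\ge e^{-C_2J},\qquad|\lambda_i-\zeta|\ge e^{-C_2J},\qquad|\lambda_i-\lambda_k|\ge e^{-C_2J}\quad(i\ne k),\label{R1}\\
e^{-C_2J}\max_i|p(\mu_i)|\le|p(\varrho G)v_0|\le e^{C_2J}\max_i|p(\mu_i)|\quad\text{for all polynomials }p.\label{R2}
\end{gather}

\begin{lem}\label{Lreg}
For a suitable constant $C_2$, a sample is regular with probability $1-O(e^{-J})$.
\end{lem}

\begin{proof}
We follow the pseudospectral arguments of \cite{BKMS,BGKS}. By \eqref{small}, the event $\mathcal A$ that $\|X_j\|\le N$ and $s_1(X_j)\ge e^{-J}$ for all $j$ has probability $1-O(e^{-J})$. Moreover,
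\begin{equation}\label{smallP}
\PP\{s_i(P-\lambda)\le\eta;\ \mathcal A\}\le e^{CJ}\eta^{2i},\qquad i=1,2,\quad\lambda\in\C .
\end{equation}
Taking $\lambda=\zeta$ gives the second bound in \eqref{R1}.

Let $\Pi_i$ be the spectral projections of $P$. As $\eta\to0$, the area of $\{\lambda:s_1(P-\lambda)\le\eta\}$ is asymptotic to $\pi\eta^2\sum_i\|\Pi_i\|^2$. By Fatou's lemma and Markov's inequality, $\max_i\|\Pi_i\|\le e^{CJ}$ with probability $1-O(e^{-J})$. This gives the upper bound in \eqref{R2}. For the lower bound, pair $p(\varrho G)v_0$ with the unit left eigenvectors $l_i$, and use $\PP\{|l_i^*v|\le e^{-J}\}\le Ne^{-2J}$.

If $|\lambda_i-\lambda_k|\le\eta$ and the projections obey this bound, then $s_2(P-\lambda)\le\eta e^{CJ}$ at the nearest point $\lambda$ of a grid of mesh $\eta$. By \eqref{smallP}, this has probability at most $e^{CJ}\eta^{-2}\eta^4$. The last bound in \eqref{R1} follows.
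\end{proof}

Write $k\Delta=\disc(\zeta,k\varrho)$. Under $\PP_G$, the count $\cN(8\Delta)$ is a sum of independent Bernoulli variables \cite{HKPV}, with mean at most $CN^\theta$. Hence
\begin{equation}\label{few}
\PP_G\{\cN(8\Delta)>J\}\le e^{-J}.
\end{equation}

\begin{lem}\label{Lmatch}
Suppose that two regular samples have the same $\h^\circ$, and that the second has at most $J$ eigenvalues in $8\Delta$. Then there is a matching of at most $J$ eigenvalues of the first with eigenvalues of the second that includes all eigenvalues of either sample in $2\Delta$. Matched eigenvalues differ by at most $e^{-J^2}$.
\end{lem}

\begin{proof}
The coordinates $\h^\circ$ determine $B_{[m-1]}$, and hence $R_{[m-1]}$. So they determine $|p(\varrho G)v_0|$ whenever $p(0)=0$ and $\deg p\le m-1$. Mark the second sample by primes. By \eqref{R2}, $\max_i|p(\mu_i)|\le e^{2C_2J}\max_i|p(\mu_i')|$ for such $p$. Take
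$$p(\mu)=\mu^{m-1}\prod_{\lambda_i'\in8\Delta}\Big(1-\frac{\mu_i'}{\mu}\Big)=\mu^{m-1}\prod_{\lambda_i'\in8\Delta}\frac{\lambda_i'-\lambda}{\lambda_i'-\zeta},\qquad\mu=\frac{\varrho}{\lambda-\zeta}.$$
Then $\max_i|p(\mu'_i)|\le8^{-m}e^{CJ^2}$. For an eigenvalue $\lambda\in4\Delta$ of the first sample we have $|\mu|\ge1/4$, and therefore
$$\prod_{\lambda_i'\in8\Delta}|\lambda_i'-\lambda|\le2^{-m}e^{CJ^2}.$$
Since $m=J^4$, the product is not empty, and one of its factors is at most $e^{-J^2}$.

By \eqref{R1}, the corresponding $\lambda_i'$ is unique, and distinct $\lambda$ have distinct partners. In particular, the first sample has at most $J$ eigenvalues in $4\Delta$. Now repeat the argument with the samples exchanged and with $(4\Delta,2\Delta)$ in place of $(8\Delta,4\Delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\delta=e^{-C_3J}$ with $C_3$ large, and let $\xi_1,\dots,\xi_N$ be independent and uniform in the unit disc. Let $\phi(\Lambda)$ be the probability, over $\xi$, that the configuration $\{\lambda_i+\delta\xi_i\}$ satisfies $E$. We claim that for smooth entries
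\begin{equation}\label{smooth}
\PP(E)=\E\phi(\Lambda)+O(e^{-J}).
\end{equation}

We use the generalized Schur decomposition $X_j=U_{j-1}T_jU_j^*$, where the $U_j$ are unitary, $U_0=U_n$, and the $T_j$ are upper triangular. Here $\lambda_i=\prod_j(T_j)_{ii}$. Up to a constant, Lebesgue measure on $X$ is the image of $\prod_{i<k}|\lambda_i-\lambda_k|^2\prod_jdT_j\,dU_j$, with $dU_j$ the Haar measure \cite{AB,ARRS}.

Adding $\delta\xi_i$ to $\lambda_i$ amounts to translating $(T_1)_{ii}$ by $\delta\xi_i/\prod_{j\ge2}(T_j)_{ii}$. For a regular sample this is at most $\delta e^{CJ}$ in modulus. By \eqref{R1} and smoothness, the density then changes by a factor $1+O(e^{-J})$. Thus the translation changes the law by $O(e^{-J})$ in total variation, which proves \eqref{smooth}.

Call a sample \emph{very regular} if it is regular and $\cN(8\Delta)\le J$. Let $\mathcal D$ be the set of values $y$ such that, under $\PP_G$, a sample with $\h^\circ=y$ is very regular with positive conditional probability. For $y\in\mathcal D$ put
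$$\psi(y)=\E_G[\phi(\Lambda)\mid\h^\circ=y,\ \text{very regular}],$$
and put $\psi=0$ elsewhere. By Lemma \ref{Lreg} and \eqref{few}, $\PP_G\{\h^\circ\notin\mathcal D\}=O(e^{-J})$. By Proposition \ref{Pcompare}, the same holds under $\PP$.

For two samples as in Lemma \ref{Lmatch}, the values of $\phi$ differ by at most $CJe^{-J^2}/\delta\le e^{-J}$. Hence $|\phi(\Lambda)-\psi(\h^\circ)|\le e^{-J}$ for every regular sample with $\h^\circ\in\mathcal D$. Together with \eqref{smooth}, this gives
$$\PP(E)=\E\psi(\h^\circ)+O(e^{-J}),\qquad\PP_G(E)=\E_G\psi(\h^\circ)+O(e^{-J}).$$
Since $J\ge N^{4\theta}$, Proposition \ref{Pcompare} now yields \eqref{main}.\qed

\subsection{Proof of Theorem \ref{T2}}
Add to the definition of regularity the condition that no eigenvalue lies within $2e^{-J^2}$ of the boundary circle of the given disc. This neighbourhood is covered by $N^Ce^{J^2}$ discs of radius $3e^{-J^2}$. By \eqref{smallP}, Lemma \ref{Lreg} remains valid. Two samples as in Lemma \ref{Lmatch} now have the same number of eigenvalues in the given disc. So the last two paragraphs of the preceding proof apply with $\phi=1_E$, for which \eqref{smooth} is trivial.\qed

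\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S8}
For $r\le N^{n\theta/2}$ we have
$$\sum_{k>N}\PP\{R_k^{(n)}\le r\}\le n\sum_{k>N}\PP\{\mathrm{Gamma}(k,1)\le N^\theta\}\le e^{-N}.$$
So the laws of $\cN(r)$ under $\PP_G$ and $\PP_\infty$ differ by at most $e^{-N}$. By \eqref{AS1}, \eqref{AS2} and monotonicity, the limiting probabilities in Theorems \ref{T3}(A) and \ref{T4} are at least $\exp\{-CN^{2\theta}\log N\}$ for large $N$. The additive errors $e^{-N}$ and $\exp\{-N^{3\theta}\}$ are negligible in comparison. Both statements therefore follow from Theorem \ref{T2}.

For Theorem \ref{T3}(B), note that the infinite and finite Ginibre kernels differ on $\Delta$ by a positive operator of trace at most $e^{-cN}$. The corresponding hole probabilities are Fredholm determinants, and they differ by at most this trace. The infinite Ginibre ensemble is translation invariant, and by \eqref{AS1},
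$$\PP_\infty\{\cN(B)=0\}\ge\PP_\infty\{\cN(N^{\theta/2})=0\}\ge\exp\{-CN^{2\theta}\}.$$
Theorem \ref{T1} completes the proof.\qed

\end{document}
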